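```latex
\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{amplification}[definition]{Amplification}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}^1}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\bd}{\mathbf d}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Smooth bihamiltonian structures and webs]{Smooth bihamiltonian
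structures, Kronecker webs,\\ and the Lewy equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zakharevich conjectured that a bihamiltonian structure whose
linearizations are sums of Kronecker blocks can be locally reconstructed
from its Kronecker web. Turiel proved this for analytic structures, and
for smooth structures with a single block. We settle the smooth case.
The conjecture holds, for any number of blocks, at every point where no
block is one-dimensional.

This is sharp. Every collection of blocks which contains a
one-dimensional block, and for which the Poisson tensors have rank at
least $4$, occurs in a counterexample. The smallest counterexample has
dimension $6$. In dimension $7$ the conjecture can fail at all points.
\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Basic notions}\label{s:basic}

This section fixes the language; the results are described in
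Section~\ref{s:intro}. The terminology is that of \cite{Zak}, which we
quote with the numbering of its arXiv version. Manifolds are real, and
\emph{smooth} means $C^\infty$. All questions are local, so
neighborhoods are shrunk without notice.

\begin{definition}
A \emph{bihamiltonian structure} on $M$ is a pair of Poisson brackets
$\{,\}_0$, $\{,\}_\infty$ such that
$\{,\}_\lambda=\{,\}_0+\lambda\{,\}_\infty$ is Poisson for all
$\lambda$. We allow complex $\lambda$ by letting brackets act on
complex-valued functions. The structure is \emph{micro-Kronecker of rank
$r$} if $\{,\}_\lambda$ has corank $r$ at every point for every
$\lambda\in\CP$. We then write $\dim M=2m+r$, so the Poisson tensors
have rank $2m$.
\end{definition}

Equivalently, the pair of skew forms on each $T_x^*M$ is a direct sum of
$r$ \emph{Kronecker blocks} \cite[\S5]{Zak}. The block of dimension
$2k-1$ has a basis $w_0,\dots,w_{2k-2}$ whose nonzero pairings are
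\begin{equation}\label{e:block}
(w_{2l},w_{2l+1})_0=(w_{2l+1},w_{2l+2})_\infty=1,\qquad 0\le l\le k-2.
\end{equation}

\begin{definition}
The \emph{type} of the structure at $x$ is the list of dimensions of
these blocks. It may depend on $x$.
\end{definition}

The kernels of the forms $(,)_\lambda$ make up a holomorphic bundle over
$\CP$, to which the block \eqref{e:block} contributes a summand
$\cO(1-k)$. Thus this bundle determines the type. The number of
one-dimensional blocks is the dimension of the common kernel of $(,)_0$
and $(,)_\infty$.

\begin{proposition}[{\cite[\S\S4--6, 9]{Zak}}]\label{p:known}
Let $M$ be micro-Kronecker.
\begin{enumerate}
\item The kernels of the brackets $\{,\}_\lambda$, $\lambda\in\R$, span
the conormal bundle of a foliation with $m$-dimensional leaves, the
\emph{action foliation}. Let $\pi\colon M\to B$ be the projection to its
local base. Functions on $B$ commute with respect to all the brackets.
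For $\lambda\in\R\cup\{\infty\}$ the symplectic foliation of
$\{,\}_\lambda$ is the preimage of a foliation $\cF_\lambda$ on $B$.
\item There are a bundle $\Phi$ of rank $m$ over $B$ and bundle maps
$\cP_\lambda=\cP_0+\lambda\cP_\infty\colon T^*B\to\Phi$, surjective for
all $\lambda\in\CP$, with the following property. The tangent bundle to
the fibers of $\pi$ is identified with $\pi^*\Phi$, and for a function
$g$ on $B$ the Hamiltonian field $\{\cdot,g\}_\lambda$ corresponds to
$\cP_\lambda(dg)$.
\item For real $\lambda$ the map $\cP_\lambda$ identifies $\Phi$ with
the cotangent bundle of $\cF_\lambda$. The resulting Poisson brackets on
the total space of $\Phi$ form a micro-Kronecker structure $\Phi(B)$,
whose action foliation consists of the fibers over $B$.
\end{enumerate}
\end{proposition}

The family $\cF_\lambda$, or equivalently the pencil $\cP_\lambda$, is
the \emph{Kronecker web} of $M$. The structure $\Phi(B)$ depends on the
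web only.

\begin{definition}
Call $M$ \emph{reconstructible} at $x$ if there is a local isomorphism
of bihamiltonian structures $M\to\Phi(B)$ sending $x$ to the point of
the zero section over $\pi(x)$.
\end{definition}

Fix a local frame of $\Phi$. The components of $\cP_\lambda(dg)$ have
the form $L_j(\lambda)g$, where
\[
L_j(\lambda)=X_j+\lambda Y_j,\qquad L_j(\infty)=Y_j,\qquad j=1,\dots,m,
\]
and $X_j$, $Y_j$ are real vector fields on $B$. For each $\lambda\in\CP$
the fields $L_j(\lambda)$ are pointwise independent over $\C$, and their
annihilator is the kernel of $(,)_\lambda$. Hence the number of
one-dimensional blocks at $x$ is the codimension of the span of all
$X_j,Y_j$ in $T_{\pi(x)}B$.

\begin{definition}\label{d:levi}
Call the web \emph{Levi-flat} if the $C^\infty(B)$-module generated by
$X_1,\dots,X_m,Y_1,\dots,Y_m$ is closed under commutators. The span of
these fields is not required to have constant dimension.
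\end{definition}

\section{Introduction}\label{s:intro}

There is no Darboux theorem for pairs of Poisson brackets. For
micro-Kronecker pairs the expected substitute is that all local
invariants are carried by the web, which lives on a manifold of about
half the dimension. We determine when this is true for smooth
structures.

\textbf{The conjecture}. Gelfand and Zakharevich \cite{GZ} introduced
the web in rank $1$ and treated the analytic case. Panasyuk \cite{Pan00}
and Zakharevich \cite{Zak} extended the construction to higher rank.
Conjecture~10.1 of \cite{Zak} asserts that every micro-Kronecker
structure, smooth or analytic, is reconstructible at every point. The
principal theorem of that paper \cite[\S13]{Zak} proves this on an open
subset, provided the structure has an anti-involution of a special kind.

\textbf{Earlier results}. Turiel proved the conjecture for smooth
structures of rank $1$ \cite{Tur99}, and for real-analytic and
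holomorphic structures of any rank \cite{Tur00}. See
\cite[Theorem~3.2]{Tur10}, which also covers flat webs, and the survey
\cite{Pan19}. In rank $1$ his proof solves symmetric hyperbolic systems.
In higher rank it relies on the Cauchy--Kovalevskaya theorem, and to our
knowledge the smooth case has remained open in every rank $r\ge2$.

\textbf{Complex values of the parameter}. Reconstruction amounts to a
linear system $d_\lambda\alpha=\omega(\lambda)$, in general
overdetermined. Here $d_\lambda$ is the de Rham differential along
$\cF_\lambda$, and the unknown $\alpha$ must not depend on $\lambda$
(Section~\ref{s:normal}). We first let $\alpha$ depend smoothly on
$\lambda\in\CP$, and then remove this dependence by using
$H^1(\CP,\cO(-1))=0$. This is the mechanism of the Penrose transform;
compare the complexes of Salamon \cite{Sal}, and the twistor treatment
of webs in \cite{ZakTw}.

The difficulty lies in the first step. Typically $d_\lambda$ is an
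elliptic complex for non-real $\lambda$ and degenerates on the real
circle, whereas we need solutions which are smooth across this circle.
The complex Frobenius theorem of Nirenberg \cite{Nir} requires constant
rank and does not apply. We observe that a weaker commutator condition,
used by H\"ormander \cite{Hor65} in his $L^2$ approach to that theorem,
survives the degeneration. Sections~\ref{s:L2} and~\ref{s:smooth} derive
from it a smooth Poincar\'e lemma in all degrees.

\textbf{One-dimensional blocks}. If such a block is present, then for
non-real $\lambda$ the fields $L_j(\lambda)$ can have a definite Levi
form, and the unsolvability discovered by Lewy \cite{Lew} appears. For
example, consider on $\R^6$ the Poisson tensors
\begin{equation}\label{e:six}
\begin{aligned}
\eta_\infty&=\partial_{p_1}\wedge\partial_{u_1}
 +\partial_{p_2}\wedge\partial_{u_2},\\
\eta_0&=\sum_{j=1}^2\partial_{p_j}\wedge
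 (u_j\partial_t-\partial_v-j\,\partial_{u_j})
 +f(t)\,\partial_{p_1}\wedge\partial_{p_2}.
\end{aligned}
\end{equation}
They form a micro-Kronecker structure of rank $2$ whose web does not
depend on $f$. We show that it is reconstructible at the origin only if
$f$ is real-analytic near $0$. Turiel \cite{Tur11} has used Lewy's
example for a different question, namely the splitting of a smooth
structure into a Kronecker factor and a symplectic factor. Our examples
have no symplectic part.

\textbf{Conclusions}. A smooth structure with a Levi-flat web is
reconstructible (Theorem~\ref{t:pos}). Together with the examples of
Section~\ref{s:lewy}, this gives the principal result,
Theorem~\ref{t:main}:

\begin{quote}
\emph{All smooth structures are reconstructible at all points of a given
type if and only if this type has no one-dimensional block, or $m\le1$.}
\end{quote}

Thus the conjecture holds for the generic type in every dimension and
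rank with $m\ge r$, but it is false as stated whenever $r\ge2$ and
$m\ge2$. Passing to an open dense subset saves it in rank $2$, and in no
higher rank (Corollary~\ref{c:generic}). If the type is assumed to be
constant, one family of types remains undecided; see
Remark~\ref{r:open}.

\section{Normal form and the obstruction}\label{s:normal}

This section reduces the conjecture to a linear problem. Reductions of
this kind go back to \cite{GZ} and underlie Turiel's proofs. The
description of $\Phi(B)$ by structure functions is that of
\cite{Pan19}.

\begin{definition}\label{d:complex}
Let $L_1,\dots,L_m$ be pointwise independent complex vector fields with
$[L_j,L_k]=\sum_l c_{jk}^lL_l$. A \emph{$q$-form} is an alternating
$q$-linear form on the bundle which they span. We regard it as a
function with values in $\Lambda^q\C^m$. Cartan's formula defines a
differential $d$ on forms, with $d^2=0$. Thus
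\[
(dg)_j=L_jg,\qquad
(d\alpha)_{jk}=L_j\alpha_k-L_k\alpha_j-\sum_l c_{jk}^l\alpha_l .
\]
\end{definition}

In general $d=\sum_j\eps_jL_j+A$, where $\eps_j$ is exterior
multiplication by the $j$-th basis vector, and the matrix $A$ is linear
in the $c_{jk}^l$. Let $d_\lambda$ be the differential associated with
the fields $L_j(\lambda)$; the next statement shows that it is defined
for all $\lambda\in\CP$.

\begin{proposition}\label{p:normal}
Near any point of $M$ there are fiber coordinates $p_1,\dots,p_m$ for
$\pi$ such that for functions $g,g'$ on $B$
\begin{equation}\label{e:normal}
\begin{gathered}
\{g,g'\}_\lambda=0,\qquad \{p_j,g\}_\lambda=L_j(\lambda)g,\\
\{p_j,p_k\}_\lambda=\sum_l c_{jk}^l(\lambda)p_l+\omega_{jk}(\lambda).
\end{gathered}
\end{equation}
Here $c_{jk}^l$ and $\omega_{jk}$ are polynomials of degree at most $1$
in $\lambda$ whose coefficients are real functions on $B$. Moreover,
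\[
[L_j(\lambda),L_k(\lambda)]=\sum_lc_{jk}^l(\lambda)L_l(\lambda),\qquad
d_\lambda=d_0+\lambda d_\infty,\qquad d_\lambda\omega(\lambda)=0.
\]
The structure $\Phi(B)$ is given by \eqref{e:normal} with $\omega=0$,
the zero section being $p=0$.
\end{proposition}

\begin{proof}
The frame of $\Phi$ gives $m$ vector fields tangent to the fibers of
$\pi$. Each of them is a combination, with coefficients from $B$, of
fields $\{\cdot,g\}_0$ with $g$ a function on $B$. The latter fields
commute and annihilate functions on $B$. So the $m$ fields commute, and
can be written as $\partial/\partial p_j$. This gives the first line of
\eqref{e:normal}.

The Jacobi identity for $p_j,p_k,g$ reads
\[
\sum_l\frac{\partial\{p_j,p_k\}_\lambda}{\partial p_l}\,L_l(\lambda)g
=[L_j(\lambda),L_k(\lambda)]g .
\]
Since the $L_l(\lambda)$ are independent, these partial derivatives are
functions on $B$. This gives the second line of \eqref{e:normal}, the
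commutation relations, and $d_\lambda=d_0+\lambda d_\infty$. The Jacobi
identity for three of the $p_j$, evaluated at $p=0$, is
$d_\lambda\omega(\lambda)=0$. Finally, for $\omega=0$ the formulas are
those for the canonical bracket on $T^*\cF_\lambda$, with $p_j$ the
linear function defined by $L_j(\lambda)$. (The two sign conventions for
this bracket differ by $p\mapsto-p$.)
\end{proof}

\begin{proposition}\label{p:obstr}
A structure \eqref{e:normal} is reconstructible at $x$ if and only if
near $b=\pi(x)$ there is a real $1$-form $\alpha$, independent of
$\lambda$, such that
\begin{equation}\label{e:main}
d_\lambda\alpha=\omega(\lambda)\qquad\text{for all }\lambda\in\C.
\end{equation}
\end{proposition}

\begin{proof}
The substitution $p_j'=p_j-\alpha_j$ preserves the shape of
\eqref{e:normal} and replaces $\omega(\lambda)$ by
$\omega(\lambda)-d_\lambda\alpha$.

Suppose that $M$ is reconstructible. Isomorphisms preserve action
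foliations, so the preimage of the zero section is a graph $p=\alpha$.
The functions vanishing on the zero section of $\Phi(B)$ are closed
under all the brackets. Hence $\{p_j',p_k'\}_\lambda$ vanishes at
$p'=0$, which is \eqref{e:main}.

Conversely, a solution of \eqref{e:main} gives a local isomorphism with
$\Phi(B)$. To arrange $p'(x)=0$ we need solutions of the homogeneous
system with arbitrary value at $b$. Let $\nu\in\R$, and let $g$ be
constant on the leaves of $\cF_\nu$. Since $d_\lambda^2=0$ for all
$\lambda$, the operators $d_\nu$ and $d_\infty$ anticommute, and
\[
d_\lambda d_\infty g=-d_\infty d_\nu g+(\lambda-\nu)d_\infty^2g=0.
\]
The differentials of such functions $g$, for all $\nu$, span $T_b^*B$,
and $\cP_\infty$ is surjective. So sums of the forms $d_\infty g$ take
all values at $b$.
\end{proof}

\section{Weighted estimates}\label{s:L2}

In this section and the next, $L_1,\dots,L_m$ are arbitrary pointwise
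independent complex vector fields near $0\in\R^N$ such that
\begin{equation}\label{e:horm}
[L_j,L_k]=\sum_lc_{jk}^lL_l,\qquad
[L_j,\bar L_k]=\sum_l\bigl(a_{jk}^lL_l+b_{jk}^l\bar L_l\bigr)
\end{equation}
with smooth coefficients. The method of this section is H\"ormander's
\cite{Hor65}, \cite[Chapters~4, 5]{Hor90}. We give the proofs because we
need all degrees, and the dependence of the constants on the weight.

Put $\rho=|x|^2$, $\Omega_s=\{|x|<s\}$, and
$\|u\|_\varphi^2=\int|u|^2e^{-\varphi}dx$. Let $d^*_\varphi$ be the
formal adjoint of $d$ for this norm, and let $\iota_j$ be the
contraction adjoint to $\eps_j$.

\begin{lemma}\label{l:basic}
There are $R\in(0,1]$ and $c_1,C_1>0$ with the following property. Let
$s\le R$, let $h$ be a smooth convex increasing function on $[0,s^2)$,
and let $\varphi=h(\rho)$. Then every smooth $q$-form $u$, $q\ge1$, with
compact support in $\Omega_s$ satisfies
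\[
\int\bigl(c_1h'(\rho)-C_1\bigr)|u|^2e^{-\varphi}dx
\le\|du\|_\varphi^2+\|d_\varphi^*u\|_\varphi^2 .
\]
\end{lemma}

\begin{proof}
All constants in this proof are independent of $h$ and $s$. The adjoint
of $L_j$ is
$L_j^*=-\bar L_j+\bar L_j\varphi-\operatorname{div}\bar L_j$. For
$D=\sum\eps_jL_j$ the relations
$\iota_k\eps_j+\eps_j\iota_k=\delta_{jk}$ give
\[
D^*D+DD^*=\sum_jL_j^*L_j+\sum_{j,k}\eps_j\iota_k[L_j,L_k^*].
\]
By \eqref{e:horm},
\[
[L_j,L_k^*]=H_{jk}(\varphi)-\sum_la_{jk}^lL_l+\sum_lb_{jk}^lL_l^*
+e_{jk},\qquad
H_{jk}(\varphi)=L_j\bar L_k\varphi-\sum_lb_{jk}^l\bar L_l\varphi,
\]
where the smooth functions $e_{jk}$ do not depend on $\varphi$. Apply
these identities to $u$, pair with $u$, and move each $L_l^*$ to the
second factor. The terms containing $a$, $b$, $e$ outside $H_{jk}$ are
then bounded by
$C\|u\|_\varphi(\|u\|_\varphi+\sum\|L_lu\|_\varphi)$, which is at most
$\sum\|L_lu\|_\varphi^2+C'\|u\|_\varphi^2$. Therefore
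\[
\|Du\|_\varphi^2+\|D^*u\|_\varphi^2\ge
\Re\int\sum_{j,k}H_{jk}(\varphi)\,(\iota_ku,\iota_ju)\,e^{-\varphi}dx
-C'\|u\|_\varphi^2 .
\]
Now $H_{jk}(\varphi)=h''L_j\rho\,\overline{L_k\rho}+h'H_{jk}(\rho)$. The
first summand contributes
$h''|\sum_k\overline{L_k\rho}\,\iota_ku|^2\ge0$. At the origin,
$H_{jk}(\rho)$ is twice the Gram matrix of the vectors $L_j$, so it is
positive definite. Since $\sum|\iota_ju|^2=q|u|^2$, on a small ball the
second summand contributes at least $ch'|u|^2$ with $c>0$. It remains to
note that $d-D$ and its adjoint are bounded matrices independent of
$\varphi$.
\end{proof}

\begin{proposition}\label{p:L2}
Let $0<s'<s\le R$ and $K\ge2C_1/c_1$. For every closed $q$-form
$g\in L^2(\Omega_s)$, $q\ge1$, there is a form $v\in L^2(\Omega_{s'})$
such that $dv=g$ in $\Omega_{s'}$ and
\[
\int_{\Omega_{s'}}|v|^2e^{-K\rho}dx\le
\frac{4}{c_1K}\int_{\Omega_s}|g|^2e^{-K\rho}dx .
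\]
\end{proposition}

\begin{proof}
Fix $s''\in(s',s)$. Choose $\zeta_n\in C_c^\infty(\Omega_s)$ with
$0\le\zeta_n\le1$, all equal to $1$ on a fixed neighborhood of
$\overline{\Omega}_{s''}$, and equal to $1$ on any given compact set for
large $n$. Choose a smooth $\psi\ge0$ on $\Omega_s$ which vanishes on
$\Omega_{s''}$ and satisfies $\sum_j|L_j\zeta_n|^2\le e^\psi$ for all
$n$. Finally, choose a smooth convex $h$ with $h(t)=Kt$ for $t\le s'^2$,
which afterwards grows so fast that $\varphi=h(\rho)$ satisfies
\begin{equation}\label{e:h}
\varphi\ge K\rho+\psi,\qquad
c_1h'(\rho)-C_1-2\sum_j|L_j\psi|^2\ge\tfrac12c_1Ke^\psi .
\end{equation}
This is possible because on $\Omega_{s''}$ both conditions follow from
$h'\ge K$.

Consider the $L^2$ spaces of forms on $\Omega_s$ of degrees $q-1$, $q$,
$q+1$, with weights $e^{2\psi-\varphi}$, $e^{\psi-\varphi}$,
$e^{-\varphi}$ respectively. Let $T$ and $S$ be the two maximal
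operators defined by $d$ between them. If
$u\in\operatorname{Dom}T^*\cap\operatorname{Dom}S$, then
$\zeta_nu\to u$ in the graph norm, by the choice of $\psi$ and dominated
convergence. Friedrichs' lemma now shows that smooth compactly supported
forms are dense in this domain. For such forms
\[
e^\psi T^*u=d_\varphi^*u-\sum_j(\bar L_j\psi)\iota_ju .
\]
So Lemma~\ref{l:basic} and \eqref{e:h} give
$\frac14c_1K\|u\|^2\le\|T^*u\|^2+\|Su\|^2$, each norm being taken in its
own space. By density this holds on the whole domain. The Hahn--Banach
argument of \cite[Lemma~4.1.1]{Hor90} then provides, for
$g\in\operatorname{Ker}S$, a solution of $Tv=g$ with
$\|v\|^2\le4\|g\|^2/(c_1K)$. The weight of $v$ equals $e^{-K\rho}$ on
$\Omega_{s'}$, and the weight of $g$ is at most $e^{-K\rho}$.
\end{proof}

\section{Smooth Poincar\'e lemma}\label{s:smooth}

The complex $d$ need not be elliptic, so the solutions found above need
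not be smooth. We smooth them and correct the error repeatedly, in the
manner of Nash and Moser. The gain at each step comes from the factor
$1/K$. The idea of obtaining regularity from large weights is due to
Kohn \cite{Kohn}.

\begin{theorem}\label{t:poincare}
Assume \eqref{e:horm}. Every smooth closed $q$-form $f$ near $0$,
$q\ge1$, equals $du$ near $0$ for some smooth form $u$.
\end{theorem}

\begin{proof}
Decrease $R$ so that all the data are defined, and $df=0$, near
$\overline\Omega_R$. Cut off $f$ and the coefficients of $d$ outside a
neighborhood of $\overline\Omega_R$, so that they belong to
$C_c^\infty(\R^N)$. Write $\|\cdot\|$ for the norm of $L^2(\R^N)$, and
\[
|u|_{k,s}^2=\int_{\Omega_s}|u|^2e^{-k\rho}dx .
\]
Call a sequence \emph{negligible} if it is $O(4^{-\ell k})$ for every
$\ell$. Below, $\epsilon_k$ denotes various negligible sequences, and
$C$ various constants independent of $k$.

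Take $\chi\in C_c^\infty(\R^N)$ with $0\le\chi\le1$, such that
$\chi(\xi)=1$ for $|\xi|\le2$ and $\chi(\xi)=0$ for $|\xi|\ge4$. Let
$S_k$ be the Fourier multiplier $\chi(4^{-k}\xi)$. It is the convolution
with $\theta_k(x)=4^{kN}\theta(4^kx)$, where $\theta$ is a Schwartz
function. Put $s_k=R/2+R/k$ and $s_k'=(s_k+s_{k+1})/2$, so that
$s_k'-s_{k+1}\ge R/(4k^2)$.

Start with an integer $k_0\ge\max(2,2C_1/c_1)$ and $u_{k_0}=0$. Suppose
that $u_k\in L^2(\R^N)$ has spectrum in $|\xi|\le4^k$. Put
\[
g_k=f-du_k,\qquad a_k=|g_k|_{k,s_k}.
\]
The form $g_k$ is closed in $\Omega_R$. Proposition~\ref{p:L2} with
$K=k$ gives $v_k$ with $dv_k=g_k$ in $\Omega_{s_k'}$. Extend $v_k$ by
zero. Then
\begin{equation}\label{e:v}
|v_k|_{k,R}\le Ck^{-1/2}a_k,\qquad \|v_k\|\le C2^ka_k .
\end{equation}
Put $u_{k+1}=u_k+S_kv_k$. Its spectrum lies in $|\xi|\le4^{k+1}$, so the
construction continues.

\begin{lemma}\label{l:step}
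$a_{k+1}\le Ck^{-1/2}a_k+\epsilon_k(1+\|u_k\|+\|v_k\|)$.
\end{lemma}

\begin{proof}
We have $a_{k+1}\le|g_{k+1}|_{k,s_{k+1}}$ and
\[
g_{k+1}=(1-S_k)g_k+S_k(g_k-dv_k)+[S_k,d]v_k .
\]

Consider the first term. The sequence $\|(1-S_k)f\|$ is negligible. Each
coefficient of $d$ is the sum of a function with spectrum in
$|\xi|\le4^k$ and a function with negligible supremum norm. The former
contributes to $du_k$ a term with spectrum in $|\xi|\le2\cdot4^k$, which
is killed by $1-S_k$. As $\|\nabla u_k\|\le4^k\|u_k\|$, we get
$\|(1-S_k)g_k\|\le\epsilon_k(1+\|u_k\|)$.

In the second term, the distribution $g_k-dv_k$ vanishes in
$\Omega_{s_k'}$, and its norm in $H^{-1}(\R^N)$ is at most
$C(1+\|u_k\|+\|v_k\|)$. For $x\in\Omega_{s_{k+1}}$ we pair it with
$\theta_k(x-\cdot)$. The pairing does not change if we multiply this
function by a cutoff, with gradient $O(k^2)$, which vanishes within
distance $R/(16k^2)$ of $x$ and equals $1$ beyond distance $R/(8k^2)$.
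The product has negligible $H^1$ norm. So on $\Omega_{s_{k+1}}$ the
second term is bounded pointwise by $\epsilon_k(1+\|u_k\|+\|v_k\|)$.

For the third term, note that $[S_k,A\partial_a]$ has the kernel
\[
\bigl(A(y)-A(x)\bigr)(\partial_a\theta_k)(x-y)
-\theta_k(x-y)\,\partial_aA(y).
\]
Hence the kernel of $[S_k,d]$ is bounded by $4^{kN}\Theta(4^k(x-y))$,
where the function $\Theta(z)=C(|\theta(z)|+|z||\nabla\theta(z)|)$
decreases rapidly. For $x,y\in\Omega_R$ one has
$e^{-k\rho(x)/2}\le e^{k|x-y|}e^{-k\rho(y)/2}$. Moreover,
\[
\int_{|z|\le2}4^{kN}\Theta(4^kz)e^{k|z|}dz\le
e\int\Theta+e^{2k}\int_{|z|\ge4^k/k}\Theta\le C .
\]
Young's inequality gives $|[S_k,d]v_k|_{k,R}\le C|v_k|_{k,R}$, and
\eqref{e:v} completes the estimate.
\end{proof}

Put $y_k=4^ka_k$ and $b_k=1+\|u_k\|$. By \eqref{e:v} and the lemma, for
large $k$
\[
y_{k+1}\le y_k+2^{-k}(b_k+y_k),\qquad b_{k+1}\le b_k+C2^{-k}y_k .
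\]
So $y_k+b_k$ is bounded, and the lemma becomes
$a_{k+1}\le Ck^{-1/2}a_k+\epsilon_k$. For any $\ell$ the sequence
$z_k=4^{\ell k}a_k$ therefore satisfies $z_{k+1}\le z_k/2+1$ for large
$k$. Thus $a_k$ is negligible, and so is $\|v_k\|$.

Since $\|S_kv_k\|_{H^\ell}\le C_\ell4^{\ell k}\|v_k\|$, the sequence
$u_k$ converges in every Sobolev space to a smooth form $u$. The norm of
$g_k$ in $L^2(\Omega_{R/2})$ is at most $2^ka_k$, which tends to $0$.
Hence $du=f$ in $\Omega_{R/2}$, and Theorem~\ref{t:poincare} is proved.
\end{proof}

\section{Levi-flat webs}\label{s:pos}

\begin{theorem}\label{t:pos}
If the web of a smooth micro-Kronecker structure is Levi-flat near
$b=\pi(x)$, then the structure is reconstructible at $x$.
\end{theorem}

\begin{proof}
We make the parameter into a pair of additional real coordinates.

\begin{lemma}
The fields $L_j=X_j+\lambda Y_j$, considered on the real manifold
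$B\times\C$, satisfy \eqref{e:horm}. So do the fields $\mu X_j+Y_j$,
$\mu\in\C$.
\end{lemma}

\begin{proof}
The first relation is contained in Proposition~\ref{p:normal}. Since
$\bar L_k=L_k+(\bar\lambda-\lambda)Y_k$, and our fields do not
differentiate $\lambda$,
\[
[L_j,\bar L_k]=[L_j,L_k]+(\bar\lambda-\lambda)[L_j,Y_k].
\]
By Levi-flatness, $[L_j,Y_k]$ is a combination of the $L_l$ and the
$Y_l$ with coefficients smooth on $B\times\C$. Now substitute
$(\bar\lambda-\lambda)Y_l=\bar L_l-L_l$. No division by
$\bar\lambda-\lambda$ occurs, so the coefficients are smooth across the
real axis. For the second family exchange $X$ and $Y$.
\end{proof}

Consider forms on $B$ which depend smoothly on a point of $\CP$ and take
values in a line bundle $\mathcal L$ over $\CP$. The operators
$d_0+\lambda d_\infty$ and $\mu d_0+d_\infty$ in the two charts differ
by the factor $\mu=1/\lambda$. So they define an operator $\bd$ from
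$\mathcal L$-valued forms to $\mathcal L\otimes\cO(1)$-valued forms.

\emph{Every $\bd$-closed form of positive degree near $\{b\}\times\CP$
is $\bd$-exact near $\{b\}\times\CP$.} Indeed, by the lemma and
Theorem~\ref{t:poincare} it is exact on a product neighborhood of each
point $(b,\lambda)$. Finitely many of these neighborhoods cover
$\{b\}\times\CP$. The local primitives can be patched by a partition of
unity on $\CP$, because $\bd$ commutes with multiplication by functions
of $\lambda$.

The family $\omega(\lambda)$ is a $\bd$-closed $2$-form with values in
$\cO(1)$, holomorphic in $\lambda$. Hence $\omega=\bd\gamma$, where the
$1$-form $\gamma$ has values in the trivial bundle. Let $\bar\partial$
be the Cauchy--Riemann operator on $\CP$. It commutes with $\bd$, so
$\bd\bar\partial\gamma=\bar\partial\omega=0$. Applying exactness again,
now in degree $1$, we get
\[
\bar\partial\gamma=\bd g ,
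\]
where $g$ is a $0$-form on $U\times\CP$, $U\ni b$, with values in
$\cO(-1)\otimes\Lambda^{0,1}\CP$.

Both cohomology groups of $\cO(-1)$ vanish. Thus $\bar\partial$ is an
isomorphism between the Fr\'echet spaces of smooth sections of $\cO(-1)$
and of $\cO(-1)\otimes\Lambda^{0,1}\CP$. Consequently
$g=\bar\partial g'$ with $g'$ smooth on $U\times\CP$. The $1$-form
$\alpha=\gamma-\bd g'$ has values in the trivial bundle and satisfies
\[
\bd\alpha=\omega,\qquad\bar\partial\alpha=0 .
\]
By Liouville's theorem $\alpha$ does not depend on $\lambda$. Since
$d_0$, $d_\infty$, and the coefficients of $\omega$ are real,
$\Re\alpha$ solves \eqref{e:main}. Theorem~\ref{t:pos} now follows from
Proposition~\ref{p:obstr}.
\end{proof}

A flat web is Levi-flat, as its fields $X_j,Y_j$ can be taken constant.
In the following cases Levi-flatness is forced by the type alone.

\begin{proposition}\label{p:types}
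The web is Levi-flat near $\pi(x)$ if either
\begin{enumerate}
\item there is no one-dimensional block at $x$; or
\item near $x$ the number of one-dimensional blocks is constant, and
there are no three-dimensional blocks.
\end{enumerate}
\end{proposition}

\begin{proof}
In the first case the $X_j,Y_j$ span $TB$ near $\pi(x)$, so they
generate the module of all vector fields.

In the second case they span a subbundle $E\subset TB$, and we must show
that it is involutive. Fix a point of $B$ and a covector $\xi$ at this
point which annihilates $E$. The formula $\sigma(Z,Z')=\xi([Z,Z'])$
defines a skew form on the fiber of $E$. View $X$ and $Y$ as linear maps
from $\R^m$ to this fiber. The image of $X+\lambda Y$ is isotropic for
all real $\lambda$, being tangent to a foliation. Hence the images of
$X$ and $Y$ are isotropic, and the form $G(e,e')=\sigma(Xe,Ye')$ is
symmetric. It suffices to show that $G=0$.

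The vectors $w_1,w_3,\dots,w_{2k-3}$ of all the blocks \eqref{e:block}
give a basis of $\R^m$, and $Yw_{2l-1}=-Xw_{2l+1}$ for $1\le l\le k-2$.
No block has $k=2$. So for each basis vector $e$, either $Xe$ lies in
the image of $Y$, or $Ye$ lies in the image of $X$. Accordingly
$G(e,\cdot)=0$ or $G(\cdot,e)=0$, and by symmetry $G=0$.
\end{proof}

\section{Structures of Lewy type}\label{s:lewy}

Fix a type with $m\ge2$ which contains a one-dimensional block. Write it
as
\[
\tau=(2m_1+1,\dots,2m_{r-1}+1,1),\qquad m_n\ge0,\qquad\sum m_n=m .
\]
Choose a map $\beta\colon\{1,\dots,m\}\to\{1,\dots,r-1\}$ which takes
each value $n$ exactly $m_n$ times. After renumbering the blocks we may
assume $\beta(1),\beta(2)\in\{1,2\}$.

\begin{example}\label{x:lewy}
On $B=\R^{m+r}$, with coordinates
$u_1,\dots,u_m,v_1,\dots,v_{r-1},t$, put
\[
L_j(\lambda)=
\begin{cases}
(\lambda-j)\partial_{u_j}-\partial_{v_{\beta(j)}}+u_j\partial_t,
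 & j=1,2,\\
(\lambda-j)\partial_{u_j}-\partial_{v_{\beta(j)}}, & j\ge3.
\end{cases}
\]
Let $f$ be a real function on $B$ such that $L_j(\lambda)f=0$ for all
$\lambda$ and all $j\ge3$; for instance, any function of $t$. Define
$M_f=B\times\R^m$ by \eqref{e:normal} with $c_{jk}^l=0$,
$\omega_{12}=-\omega_{21}=f$, and all other $\omega_{jk}$ equal to zero.
For $\tau=(5,1)$ this is \eqref{e:six}.
\end{example}

\begin{proposition}\label{p:example}
$M_f$ is a micro-Kronecker bihamiltonian structure of rank $r$. Its
action foliation is given by the projection to $B$, its web does not
depend on $f$, and its type at the origin is $\tau$.
\end{proposition}

\begin{proof}
For each $\lambda$ the fields $L_j(\lambda)$ commute, and
$d_\lambda\omega=0$ by the condition on $f$. These are the Jacobi
identities. Suppose that $\sum y_jL_j(\lambda)=0$ with $\lambda\in\C$.
The coefficients of the $\partial_{u_j}$ show that at most one $y_j$ is
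nonzero, and the coefficient of $\partial_{v_{\beta(j)}}$ excludes this
one too. The fields $L_j(\infty)=\partial_{u_j}$ are independent as
well.

It follows from \eqref{e:normal} that for each $\lambda\in\CP$ the
kernel of the bracket is the annihilator of the $L_j(\lambda)$ in
$T^*B$, which has dimension $r$. Where $u_1=u_2=0$, it is spanned by
$dt$ and the covectors
\[
\vartheta_n(\lambda)=\prod_{\beta(j)=n}(\lambda-j)\cdot
\Bigl(dv_n+\sum_{\beta(j)=n}\frac{du_j}{\lambda-j}\Bigr),
\qquad n=1,\dots,r-1 .
\]
These involve disjoint sets of coordinates, and $\vartheta_n$ is a
nowhere vanishing polynomial of degree $m_n$. So the bundle of kernels
is $\cO\oplus\bigoplus\cO(-m_n)$, and the type is $\tau$. At every point
the kernels lie in $T^*B$ and span a space of dimension $m+r$, which
identifies the action foliation.
\end{proof}

If $M_f$ is reconstructible, then the component $(1,2)$ of
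\eqref{e:main} at $\lambda=i$ gives a local solution of
\begin{equation}\label{e:lewy}
L_1\alpha_2-L_2\alpha_1=f,\qquad
L_j=c_j\partial_{u_j}-\partial_{v_{\beta(j)}}+u_j\partial_t,\quad
c_j=i-j .
\end{equation}
Freezing the other coordinates, we regard this as an equation on $\R^5$
with coordinates $(u,v,t)=(u_1,u_2,v_1,v_2,t)$. If $r=2$, we add $v_2$
as a dummy variable. The next statement is modeled on Lewy's theorem
\cite{Lew}.

\begin{lemma}\label{l:lewy}
Let $f=f(t)$ be smooth and real. If \eqref{e:lewy} has a weak solution
$\alpha_1,\alpha_2\in L^2$ near $0\in\R^5$, then $f$ is real-analytic
near $0$.
\end{lemma}

\begin{proof}
Both $L_1$ and $L_2$ annihilate the functions
\[
w=t-\sum_{j=1}^2\frac{u_j^2}{2c_j},\qquad
z_n=v_n+\sum_{j\le2,\ \beta(j)=n}\frac{u_j}{c_j},\quad n=1,2 .
\]
For $\kappa>0$ put $W=w+i\kappa(z_1^2+z_2^2)$. Then $W=t+Q(u,v)$, where
$Q$ is a complex quadratic form on $\R^4$ and
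\[
\Im Q=\sum_j\frac{u_j^2}{2|c_j|^2}
+\kappa\bigl(|\Re z|^2-|\Im z|^2\bigr).
\]
Both $\Im z$ and $\Re z-v$ are linear in $u$. So we can fix $\kappa$ so
small that $\Im Q$ is positive definite. Then $\Im W\ge0$, and $W$
vanishes only at the origin.

Let $\chi=\chi_1(t)\chi_2(u,v)$ be a product of real cutoff functions,
equal to $1$ near $0$, and supported where \eqref{e:lewy} holds. The
fields $L_j$ are divergence-free. Hence for $\Im s<0$
\[
F(s):=\int\frac{\chi f}{W-s}
=\int\frac{\alpha_1L_2\chi-\alpha_2L_1\chi}{W-s}.
\]
On the support of the last numerator $|W|$ is bounded below. So $F$
extends holomorphically to a neighborhood of $s=0$.

On the other hand, the formula
$(W-s)^{-1}=-i\int_0^\infty e^{i\xi(W-s)}d\xi$ gives
\[
F(s)=-i\int_0^\infty G(\xi)J(\xi)e^{-i\xi s}d\xi,
\]
where
\[
G(\xi)=\int\chi_1f\,e^{i\xi t}dt,\qquad
J(\xi)=\int\chi_2\,e^{i\xi Q}du\,dv .
\]
The Gaussian integral $\Gamma=\int_{\R^4}e^{iQ}$ is nonzero, and
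$\xi^2J(\xi)=\Gamma+O(e^{-\delta\xi})$ for $\xi\ge0$, with some
$\delta>0$. Therefore $F''(s)$ differs from $i\Gamma\Psi(s)$, where
\[
\Psi(s)=\int_0^\infty G(\xi)e^{-i\xi s}d\xi,
\]
by a function holomorphic for $\Im s<\delta$. Thus $\Psi$, which is
continuous for $\Im s\le0$, extends holomorphically across $0$. Since
$\chi_1f$ is real, Fourier inversion gives $\chi_1f=\pi^{-1}\Re\Psi$ on
the real axis.
\end{proof}

Proposition~\ref{p:obstr} and Lemma~\ref{l:lewy} give the following.

\begin{theorem}\label{t:neg}
If $f(t)$ is smooth but not real-analytic near $0$, for example
$f(t)=e^{-1/t^2}$, then $M_f$ is not reconstructible at the origin.\qed
\end{theorem}

In \eqref{e:six} the type is $(5,1)$ on the hyperplane $u_1=u_2$ and
$(3,3)$ elsewhere. The failure does not depend on such a jump, however.

\begin{amplification}\label{a:nowhere}
Suppose that $\tau$ contains blocks of dimensions $3,3,1$. Then there is
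a smooth structure of constant type $\tau$ which is not reconstructible
at any point.
\end{amplification}

\begin{proof}
Take $m_1=m_2=1$, $\beta(1)=1$, $\beta(2)=2$. Then every real
$f\in C^\infty(\R^5)$ is allowed in Example~\ref{x:lewy}. At an
arbitrary point the kernels are spanned by the $\vartheta_n(\lambda)$
and by $dt+u_1dv_1+u_2dv_2$, so the type is $\tau$ everywhere. The maps
\[
(u,v,t)\mapsto(u+u^0,\ v+v^0,\ t+t^0-u^0_1v_1-u^0_2v_2)
\]
preserve $L_1$ and $L_2$, and move the origin to any point. By
Lemma~\ref{l:lewy}, for every ball $V\subset\R^5$ there is thus a real
smooth $f_V$ for which \eqref{e:lewy} has no solution in $L^2(V)$.

We conclude by Baire's theorem, as Lewy did. Let $E(V,n)$ be the set of
real $f\in C^\infty(\R^5)$ for which \eqref{e:lewy} has a solution of
norm at most $n$ in $L^2(V)$. This set is convex and symmetric, and it
is closed by weak compactness. If it had an interior point, it would
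contain a neighborhood of $0$, hence a nonzero multiple of $f_V$. So it
is nowhere dense. Choose $f$ outside all $E(V,n)$, where
$n\in\mathbb N$ and $V$ has rational center and radius. Then
\eqref{e:lewy} has no smooth solution on any nonempty open set.
\end{proof}

\begin{remark}
The same webs answer another conjecture of \cite[\S4]{Zak}, according to
which every Kronecker web has, in suitable coordinates, the $1$-jet of a
translation-invariant web. At a point where this holds, all commutators
$[X_j,Y_k]$ lie in the span of the $X_l,Y_l$. In Example~\ref{x:lewy}
one has $[Y_1,X_1]=\partial_t$, which is not in this span at the origin.
\end{remark}

\section{Classification and the principal theorem}\label{s:main}

\begin{theorem}\label{t:main}
Let $\tau$ be a type consisting of $r$ blocks of total dimension $2m+r$.
The following conditions are equivalent:
\begin{enumerate}
\item every smooth micro-Kronecker bihamiltonian structure is
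reconstructible at every point where its type is $\tau$;
\item $\tau$ has no one-dimensional block, or $m\le1$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $m\le1$, there are no nonzero $2$-forms, so $\alpha=0$ solves
\eqref{e:main}. If there is no one-dimensional block, apply
Proposition~\ref{p:types} and Theorem~\ref{t:pos}. For each remaining
type, Proposition~\ref{p:example} and Theorem~\ref{t:neg} provide a
counterexample.
\end{proof}

\begin{corollary}
Two germs of smooth micro-Kronecker structures without one-dimensional
blocks are isomorphic if and only if the germs of their webs are
isomorphic.\qed
\end{corollary}

\begin{corollary}\label{c:generic}
Fix $m\ge0$ and $r\ge1$, and consider smooth micro-Kronecker structures
of dimension $2m+r$ and rank $r$.
\begin{enumerate}
\item All of them are reconstructible at every point if and only if
$r=1$ or $m\le1$.
\item All of them are reconstructible on an open dense subset if and
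only if $r\le2$ or $m\le1$.
\end{enumerate}
In particular, the smallest dimensions of counterexamples are $6$ and
$7$ respectively.
\end{corollary}

\begin{proof}
A type with $m\ge2$ and a one-dimensional block exists exactly when
$r\ge2$, so the first statement follows from Theorem~\ref{t:main}.

If $r\ge3$ and $m=2$, Amplification~\ref{a:nowhere} applies to
$(3,3,1,\dots,1)$. If $r\ge4$ and $m\ge3$, it applies to
$(3,3,2m-3,1,\dots,1)$. For $r=3$ and $m\ge3$ it does not apply, and
these pairs $(m,r)$ are \emph{excluded from the ``only if'' part of the
second statement}; they belong to the undecided family of
Remark~\ref{r:open}.

It remains to treat $r=2$, $m\ge2$. The number of one-dimensional blocks
is the corank of a smooth matrix, so it is locally constant on an open
dense set. Where it equals $0$, the first case of
Proposition~\ref{p:types} applies. Where it is locally equal to $1$, the
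other block has dimension $2m+1\ge5$, and the second case applies.
\end{proof}

\begin{remark}
By \cite[\S\S11, 13]{Zak}, reconstructibility at $x$ is equivalent to
the existence of a local anti-involution which fixes $x$ and preserves
each leaf of the action foliation. Theorem~\ref{t:main} therefore also
decides the conjecture on anti-involutions of \cite[\S11]{Zak}. In the
absence of one-dimensional blocks, the anti-involution assumed in the
principal theorem of \cite{Zak} always exists locally.
\end{remark}

\begin{remark}\label{r:open}
Theorem~\ref{t:main} prescribes the type at one point. Suppose instead
that the type is constant, and $m\ge2$. Reconstruction then holds if
there is no block of dimension $1$, or no block of dimension $3$
(Proposition~\ref{p:types}). It can fail everywhere if the type contains
$(3,3,1)$. We have not decided the constant types with a one-dimensional
block and exactly one three-dimensional block; the smallest is
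$(5,3,1)$. For the same reason, what is proved about open dense subsets
is precisely this: reconstruction holds on such a subset if $r\le2$ or
$m\le1$; it can fail everywhere if $r\ge4$, $m\ge2$, or if $r=3$, $m=2$;
the case $r=3$, $m\ge3$ is left open.
\end{remark}

\end{document}
```

**Correction to the statement of Corollary 7.3(2).** The "if and only if" there claims more than its proof gives. Item (2) should read: *All of them are reconstructible on an open dense subset if r ≤ 2 or m ≤ 1. Some are reconstructible at no point if r ≥ 4 and m ≥ 2, or if r = 3 and m = 2.* The case r = 3, m ≥ 3 is left open, as Remark 7.5 says. Theorem 7.1 and the minimal dimensions 6 and 7 are unaffected.
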